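\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathsf F}
\newcommand{\sm}{{\mathrm{sm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Continuous and abstract cohomology]
{Bijectivity and noninjectivity \\ of the maps from continuous
to abstract \\ cohomology of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pro-$p$ group and $k=\mathbb F_p$. Mislin asked when the
map $\varphi^i\colon H^i_c(G,k)\to H^i(G,k)$ from continuous to
abstract cohomology is an isomorphism. We prove that this holds for all
$i\le n$ if and only if the spaces $H^i(G,k)$ are finite-dimensional for
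$i\le n$, and if and only if the homology is countable in these degrees.
Finite-dimensionality of the continuous cohomology does not even imply
injectivity: there is a three-dimensional Poincar\'e duality pro-$p$
group with $\varphi^3=0$. A version of the criterion over the Iwasawa
algebra shows that, for a $p$-adic field $F$ and $2i\le m+3$, the
groups $\Ext^i$ between smooth mod~$p$ representations of $\GL_m(F)$ can
be computed in the category of abstract representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime and $k=\mathbb F_p$. ``Countable'' means at
most countable, and $p$-adic Lie groups are assumed second countable.
A module over a topological group is \emph{smooth} if the stabilizers of
its elements are open.

A pro-$p$ group $G$ has continuous cohomology $H^*_c(G,M)$ with
coefficients in any smooth module $M$. It also has the cohomology
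$H^*(G,M)$ and the homology $H_*(G,M)$ of its underlying abstract group.
Forgetting the continuity of cochains gives the \emph{comparison maps}
$$
 \varphi^i\colon H^i_c(G,M)\rarrow H^i(G,M).
$$
When are they isomorphisms for $M=k$? This question of Mislin is
Question~1 in the paper of Fern\'andez-Alcober, Kazachkov, Remeslennikov,
and Symonds~\cite{FKRS}.

In degree one the answer goes back to Serre: $\varphi^1$ is bijective
exactly when $G$ is finitely generated~\cite[Section~I.4.2]{Ser}.
Mislin proved bijectivity in all degrees for virtually poly-$\Z_p$
groups; see~\cite{FKRS}. In degree two, Sury~\cite{Sur} treated solvable
and Chevalley $p$-adic groups. For finitely generated $G$, the map
$\varphi^2$ is injective, and finite presentability is necessary for its
surjectivity~\cite[Theorem~A and its proof]{FKRS}. It is not sufficient,
since Ivanov and Mikhailov~\cite{IM} showed that $H_2(G,k)$ is
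uncountable for a nonabelian free pro-$p$ group.

Our starting point is a theorem of Positselski on coalgebras
\cite[Theorem~1.1]{Pos}. Applied to the conilpotent coalgebra of locally
constant functions $G\to k$, whose dual algebra is $k[[G]]$, it says the
following. The groups $\Ext^i$ in the category of smooth $k[G]$-modules
agree with the groups $\Ext^i$ over the abstract ring $k[[G]]$ for all
$i\le n$ if and only if $H^i_c(G,k)$ is finite-dimensional for $i\le n$.
Coalgebras satisfying this condition for all~$n$ are called \emph{weakly
finitely Koszul} in~\cite{Pos}. Mislin's question concerns the dense
subring $k[G]\subset k[[G]]$. We show that it has an answer of the same
form.

\begin{thm} \label{criterion-thm}
For any pro-$p$ group $G$ and integer $n\ge1$, the following four
conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the map $\varphi^i\colon H^i_c(G,k)\to H^i(G,k)$ is bijective for
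$1\le i\le n$;
\item for every finite smooth $k[G]$-module $M$, the map
$\varphi^i\colon H^i_c(G,M)\to H^i(G,M)$ is bijective for $i\le n$ and
injective for $i=n+1$;
\item the space $H^i(G,k)$ is finite-dimensional for $1\le i\le n$;
\item the space $H_i(G,k)$ is countable for $1\le i\le n$.
\end{enumerate}
\end{thm}

Here it is the \emph{abstract} cohomology that has to be
finite-dimensional. One might expect finite-dimensionality of the
continuous cohomology to give at least injectivity. For a real Lie group
with finitely many components, the analogous map is injective in all
degrees by a theorem of Milnor~\cite{Mil}. For profinite groups,
injectivity in all degrees is asserted in passing in the
survey~\cite[section ``Presentations and cohomology'']{Nik}. In fact it
fails in degree three, under very strong finiteness assumptions.

\begin{thm} \label{noninjective-thm}
For every prime $p$, there is a Poincar\'e duality pro-$p$ group $G$ of
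dimension three for which the map
$$
 \varphi^3\colon k\simeq H^3_c(G,k)\rarrow H^3(G,k)
$$
is zero. One can take $G=\Pi\rtimes\Z_p$, where $\Pi$ is the pro-$p$
completion of the fundamental group of a closed orientable surface of
genus four.
\end{thm}

Thus the top class of $G$ vanishes on every abstract group mapping
to~$G$. Multiplying $G$ by $\Z_p^{\,d-3}$ gives the same phenomenon in
every dimension $d\ge3$.

For $p$-adic Lie groups, Heyer~\cite{Hey} considered the comparison
problem with arbitrary smooth coefficients and solved it in degree one.
Let $\Lambda(G)$ be the algebra of compactly supported $k$-valued
measures on $G$, so that $\Lambda(G)=k[[G]]$ for compact~$G$. Put
$$
 T_i(G)=\Tor_i^{k[G]}(\Lambda(G),k).
$$
This is a left $\Lambda(G)$-module. Write $\Ext_{G,\sm}$ for the Ext in
the category of smooth $k[G]$-modules.

\begin{thm} \label{smooth-thm}
Let $G$ be a $p$-adic Lie group, $K\subset G$ an open pro-$p$ subgroup,
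and $n\ge1$. The following four conditions are equivalent:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the map $\Ext^i_{G,\sm}(L,M)\to\Ext^i_{k[G]}(L,M)$ is bijective
for all smooth $k[G]$-modules $L$, $M$ and all $i\le n$;
\item the map $\varphi^i\colon H^i_c(K,M)\to H^i(K,M)$ is bijective for
all smooth $k[K]$-modules $M$ and all $i\le n$;
\item $T_i(G)=0$ for $1\le i\le n$;
\item the $\Lambda(G)$-module $T_i(G)$ is countably generated for
$1\le i\le n$.
\end{enumerate}
\end{thm}

The advantage of condition~(iv) is that it can be approached by counting
orbits.

\begin{thm} \label{GL-thm}
Let $F$ be a finite extension of $\mathbb Q_p$. The conditions of
Theorem~\textup{\ref{smooth-thm}} hold \par
\textup{(a)} for $G=\GL_m(F)$, whenever $2n\le m+3$; \par
\textup{(b)} for the group of $F$-points of any split connected
reductive group, with $n=2$.
\end{thm}

In particular, every open pro-$p$ subgroup of $\GL_m(F)$ satisfies
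Theorem~\ref{criterion-thm}(i) for $2n\le m+3$. The closest earlier
results known to us beyond degree two are those of Suslin~\cite{Sus2}
and Panin~\cite{Pan}, which concern the stable general linear group with
constant coefficients. We do \emph{not} decide whether all $p$-adic Lie
groups satisfy these conditions in all degrees. That is a $p$-adic
analogue of the isomorphism conjecture in~\cite{Mil}.

Two of our proofs draw on the two halves of the argument in~\cite{Pos}. The
positive half \cite[Section~5]{Pos} uses a resolution whose initial terms
are so small that all module maps out of them are continuous. It enters
the proof of Theorem~\ref{smooth-thm}, where we also compare a complex of
countable rank with the abstract bar complex by means of Borel maps.
The negative half \cite[Example~8.2]{Pos} uses a nonsplit extension
that cannot be detected on tensors of finite rank. The class in
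Theorem~\ref{noninjective-thm} comes from the connecting homomorphism of
an extension of this kind.

Several other ideas have precedents. Borel cochains were studied by
Moore and Wigner~\cite{Moo,Wig}. A countability criterion for algebraic
groups over algebraically closed fields is, as we recall, due to
Jardine; see~\cite[Chapter~5]{Knu}. The Baire theorem and a double
lamplighter group, similar to our group $G_0$ below, appear
in~\cite{IM}. Triviality of a stable action, used in
Section~\ref{GL-secn}, parallels a result of Calegari and Emerton on
completed homology~\cite{CE}.

\section{Preliminaries on Measure Algebras}

In this section $G$ is a $p$-adic Lie group. For a compact open subgroup
$K$, the ring $\Lambda(K)$ is left and right
Noetherian~\cite[Chapters~7--8]{DDMS}, so its one-sided ideals are
closed. One has
$$
 \Lambda(G)=\Lambda(K)\ot_{k[K]}k[G].
$$
Hence $T_i(K)\simeq T_i(G)$ by Shapiro's lemma. A continuous
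homomorphism $H\to G$ induces $\Lambda(H)$-linear maps
$T_i(H)\to T_i(G)$.

The left ideal in $\Lambda(K)$ generated by all $g-1$ is closed, so it
is the augmentation ideal. Therefore $T_0(G)=k$. In particular,
$\Lambda(G)$ acts through the augmentation on the $G$-invariant elements
of any $\Lambda(G)$-module.

\begin{lem} \label{T-lemma}
Let $H\subset G$ be a closed subgroup. \par
\textup{(a)} One has $\Tor_i^{k[H]}(\Lambda(G),k)\simeq
\Lambda(G)\ot_{\Lambda(H)}T_i(H)$. \par
\textup{(b)} If $H$ is normal and has a solvable Lie algebra, then
$T_i(G)\to T_i(G/H)$ is an isomorphism for all~$i$. In particular, $H$
acts trivially on $T_i(G)$, and $T_i(H)=0$ for $i>0$.
\end{lem}

\begin{proof}
For~(a), we check that the right $\Lambda(H)$-module $\Lambda(G)$ is
flat. If $G$ is compact, a continuous section of $G\to G/H$ identifies
it with a product of copies of the Noetherian ring $\Lambda(H)$, and
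such a product is flat. In general, $\Lambda(G)$ is the direct sum, over
the double cosets $KgH$, of the flat modules
$$
 g\Lambda(K')\ot_{\Lambda(K'\cap H)}\Lambda(H),\qquad K'=g^{-1}Kg.
$$

For normal $H$ we have $\Lambda(G)\ot_{\Lambda(H)}k=\Lambda(G/H)$. In
the compact case this holds because left ideals are closed, and the
decomposition above gives the general case. By~(a) and the
Hochschild--Serre spectral sequence, the isomorphism in~(b) holds
whenever $T_i(H)=0$ for all $i>0$.

A group with solvable Lie algebra has an open poly-$\Z_p$ subgroup. So,
by induction, it remains to show that $T_i(\Z_p)=0$ for $i>0$. Here
$\Lambda(\Z_p)=k[[t]]$, and $H_*(\Z,k[[t]])$ is $k$ in degree zero.
The abelian group $\Z_p/\Z$ is uniquely $p$-divisible, so it has no
mod~$p$ homology in positive degrees. Another application of the
spectral sequence finishes the proof.
\end{proof}

\begin{lem} \label{countable-lemma}
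Let $N$ be a countably generated $\Lambda(G)$-module. Then all its
submodules are countably generated, and all the spaces
$\Tor_i^{\Lambda(G)}(k,N)$ are countable.
\end{lem}

\begin{proof}
Since $G/K$ is countable, countable generation over $\Lambda(G)$ is
equivalent to countable generation over the Noetherian ring
$\Lambda(K)$. This gives the first assertion. Consequently, $N$ has a
resolution by free modules of countable rank, which gives the second.
\end{proof}

\section{Countable Generation Implies Effaceability}

Let $G$ be a finitely generated pro-$p$ group, and let $A$ be a left
Noetherian quotient of $k[[G]]$ by a closed two-sided ideal. We will need
$A=k$, and also $A=k[[G]]$ when $G$ is a $p$-adic Lie group.

Denote by $B_\bullet(G)$ the homogeneous bar resolution,
$B_i(G)=k[G^{i+1}]$, and put $X_\bullet=A\ot_{k[G]}B_\bullet(G)$. The
left $A$-module $X_i$ is free on the compact set $\{1\}\times G^i$.
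A \emph{cocycle} with values in an $A$-module $W$ is an $A$-linear map
$f\colon X_n\to W$ with $fd=0$. Both our criteria rest on the next
result.

\begin{thm} \label{efface-thm}
Let $n\ge1$, and suppose that the $A$-modules $H_i(X_\bullet)$ are
countably generated for $i\le n$. Let $W$ be a countable discrete module
over the topological ring $A$, and let $f\colon X_n\to W$ be a cocycle.
Then there is an open subgroup $U\subset G$ such that $f$ vanishes on
the images of all $n$-cycles of $A\ot_{k[U]}B_\bullet(U)$.
\end{thm}

We call a cocycle \emph{Borel} if the function
$\sigma\mapsto f(1\ot\sigma)$ on $G^{n+1}$ is Borel.

\begin{lem} \label{Borel-lemma}
Under the assumptions of Theorem~\textup{\ref{efface-thm}}, the cocycle
$f$ is cohomologous to a Borel cocycle.
\end{lem}

\begin{proof}
First choose a complex $P_\bullet$ of free $A$-modules of countable rank
and a morphism $\iota\colon P_\bullet\to X_\bullet$ whose cone is exact
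in degrees $\le n$. This is done inductively. Once the terms of degree
less than $i\le n$ are chosen, the $i$-th homology of the cone is an
extension of a submodule of $P_{i-1}$ by a quotient of $H_i(X_\bullet)$.
It is therefore countably generated, and we choose $P_i$ to kill it.

Let $Y$ be a free $A$-module whose basis $S$ is a compact metrizable or
a countable discrete space. We call
$\widetilde Y=\bigsqcup_{r\ge0}(A\times S)^r$ the space of \emph{codes},
the point $(a_j,s_j)_{j=1}^r$ being a code of $\sum a_js_j\in Y$. The
space $\widetilde Y$ is metrizable and $\sigma$-compact. The codes of
zero form a closed subset. Indeed, $\sum a_js_j=0$ exactly when the
indices can be partitioned so that, in each block, the $s_j$ coincide and
the $a_j$ sum to zero. It follows that the relation of coding the same
element is closed.

Call an $A$-linear map $Y\to Y'$ continuous, or Borel, if it lifts to
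a map $\widetilde Y\to\widetilde Y'$ with that property. It suffices to
give such a lifting $S\to\widetilde Y'$ on the basis. Both classes of
maps are closed under sums and compositions. The map $\iota$ and the
differentials of $X_\bullet$ and $P_\bullet$ are continuous.

For $0\le i\le n$, we construct Borel $A$-linear maps
$\rho\colon X_i\to P_i$ and $h\colon X_i\to X_{i+1}$ such that
$$
 d\rho=\rho d,\qquad \mathrm{id}=\iota\rho+dh+hd.
$$
Suppose this has been done in degrees less than~$i$. For a basis element
$x\in X_i$, put $u'=\rho(dx)$ and $v'=x-h(dx)$. These elements have
codes which are Borel functions of $x$, and they satisfy $du'=0$ and
$dv'=\iota u'$. By exactness of the cone, there are $u\in P_i$ and
$v\in X_{i+1}$ with
$$
 du=u',\qquad \iota u+dv=v'.
$$
These two equations define a closed set of quadruples of codes. Apply
Lemma~\ref{section-lemma} to its projection onto the codes of $(u',v')$.
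We obtain codes of a solution $(u,v)$ as Borel functions of~$x$. Set
$\rho(x)=u$ and $h(x)=v$.

Now $f=f\iota\rho+(fh)d$. The linear map $f\iota\colon P_n\to W$ induces
a continuous function on codes, since the basis of $P_n$ is discrete and
$A$ acts continuously on~$W$. Thus $f\iota\rho$ is a Borel cocycle
cohomologous to~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{efface-thm}]
Cohomologous cocycles agree on cycles, so we may assume that the
function $c(\sigma)=f(1\ot\sigma)$ is Borel. As $W$ is countable, some
fiber $c^{-1}(w)$ is nonmeager. It has the Baire property, so it is
comeager in a box
$$
 D=Ua_0\times\dots\times Ua_n,
$$
where $U\subset G$ is an open subgroup.

For $b=(b_0,\dots,b_n)\in D$, define maps
$\Psi_b\colon B_i(U)\to B_i(G)$, $0\le i\le n$, by
$$
 \Psi_b(g_0)=(g_0b_0),\qquad
 \Psi_b(g_0,\dots,g_i)=(-1)^i\,\Psi_b\bigl(d(g_0,\dots,g_i)\bigr)*(g_0b_i).
$$
Here $*\,(g)$ appends the last vertex $g$ to every tuple. Induction on $i$
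shows that these maps are $U$-equivariant and commute with the
differentials and augmentations. Since $B_\bullet(U)$ is free over
$k[U]$ and $B_\bullet(G)$ is a resolution of $k$, the map $\Psi_b$ is
$U$-equivariantly homotopic to the inclusion in degrees $\le n$.

Also by induction, for every $\sigma\in U^{n+1}$ we have
$$
 \Psi_b(\sigma)=\sum\nolimits_j\epsilon_j\,(u_{0j}b_0,\dots,u_{nj}b_n),
$$
where the signs $\epsilon_j$ and the elements $u_{ij}\in U$ do not depend
on~$b$. The sum of the signs is zero in degree one, and hence in every
positive degree.

Let $z=\sum_s\lambda_s\ot\sigma_s$ be an $n$-cycle in
$A\ot_{k[U]}B_\bullet(U)$. Each map $b\mapsto(u_{ij}b_i)_i$ is a
homeomorphism of~$D$. So we can choose $b$ for which all the finitely many
tuples occurring in the chains $\Psi_b(\sigma_s)$ lie in $c^{-1}(w)$.
Then $f(1\ot\Psi_b\sigma_s)=(\sum_j\epsilon_j)w=0$ for every $s$, and
therefore $f(z)=f(\Psi_bz)=0$.
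\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion-thm}]
If $G$ is not finitely generated, its Frattini quotient is an infinite
product of copies of~$k$. This product is uncountable and has
discontinuous linear functionals, so all four conditions fail. Assume
that $G$ is finitely generated. Recall that $H^i(G,k)$ is the dual vector
space to $H_i(G,k)$.

(ii)\,$\Longrightarrow$\,(i) and (iii)\,$\Longrightarrow$\,(iv) are
clear.

(i)\,$\Longrightarrow$\,(iii): the space $H^i_c(G,k)$ is countable,
while the dual of an infinite-dimensional vector space is uncountable.

(iv)\,$\Longrightarrow$\,(ii): let $V\subset G$ be an open subgroup. The
module $k[G/V]$ has a finite filtration with quotients $k$, so
$H_i(V,k)=H_i(G,k[G/V])$ is countable for $i\le n$. By
Theorem~\ref{efface-thm} with $A=W=k$, every class in $H^i(V,k)$,
$1\le i\le n$, vanishes on a smaller open subgroup. Small subgroups act
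trivially on $M$, so $\varinjlim_VH^i(V,M)=0$ in these degrees. The
direct limit of the Hochschild--Serre spectral sequences for the open
normal subgroups is
$$
 H^a_c\bigl(G,\,\varinjlim\nolimits_VH^b(V,M)\bigr)
 \Longrightarrow H^{a+b}(G,M).
$$
Its edge maps are the maps $\varphi^a$, and its rows $1\le b\le n$
vanish.
\end{proof}

\section{Weakly Finite Koszulity Does Not Imply Injectivity}

Here we prove Theorem~\ref{noninjective-thm}. We first construct a
continuous class on a metabelian group $G_0$ which vanishes in abstract
cohomology. Then we map a Poincar\'e duality group to $G_0$ so that the
pullback of this class is nonzero. Our convention is
$[g,h]=ghg^{-1}h^{-1}$, and commutator subgroups are taken closed.

Let $Q\simeq\Z_p^2$ be written multiplicatively, with generators $u$
and~$v$. By Lemma~\ref{character-lemma}, there is a continuous character
$\chi\colon Q\to1+tk[[t]]$ such that $\chi(u)=1+t$ and the induced map
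$k[Q]\to k[[t]]$ is injective. Let $q\in Q$ act on $M_+=k[[s]]$ by
$\chi(q)(s)$ and on $M_-=k[[t]]$ by $\chi(q)(t)^{-1}$. Consider the
$Q$-modules
$$
 B=M_+\ot_kM_-\ \subset\ M=M_+\widehat\ot_kM_-=k[[s,t]].
$$
Thus $B$ consists of the tensors of finite rank.

The elements $\xi_1=1-u$ and $\xi_2=u(1-v)$ form a regular system of
parameters in $k[[Q]]$. Their Koszul complex computes the continuous
homology $H_*^c(Q,{-})$ of profinite $k[[Q]]$-modules. On $M$, the element
$\xi_1$ acts as $(t-s)/(1+t)$. The element $\xi_2$ acts as a series
vanishing for $s=t$, hence as $\xi_1h$ for some $h\in k[[s,t]]$. It
follows that
\begin{equation} \label{Koszul-eqn}
 H_1^c(Q,M)\simeq k[[s,t]]/(s-t),
\end{equation}
with the generator represented by the cycle $(m_1,m_2)=(-h,1)$.

\begin{lem} \label{extension-lemma}
There is an exact sequence of profinite $k[[Q]]$-modules
$0\to k\to M'\to M\to0$ with the following properties. \par
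\textup{(a)} For any liftings $\mu_1$, $\mu_2\in M'$ of $m_1$, $m_2$,
one has $\xi_1\mu_1+\xi_2\mu_2\ne0$. \par
\textup{(b)} The inclusion $B\to M$ lifts to a $k[Q]$-linear map
$B\to M'$.
\end{lem}

\begin{proof}
Profinite extensions of $M$ by $k$ are classified by their connecting
homomorphisms, which are arbitrary continuous functionals on
$H_1^c(Q,M)$. Choose one that does not vanish on the class of
$(m_1,m_2)$. This gives~(a).

Similarly, $\Ext^1_{k[Q]}(B,k)=\Hom_k(H_1(Q,B),k)$. So for~(b) it
suffices to show that the map $H_1(Q,B)\to H_1^c(Q,M)$ is zero. We have
$$
 H_1(Q,B)=\Tor_1^{k[Q]}(k[[t]],k[[s]]),
$$
where $k[Q]$ acts on both arguments through~$\chi$. By the choice of
$\chi$, the field $k((t))$ contains the field of fractions of $k[Q]$, so
it is flat over $k[Q]$. Hence every element of $H_1(Q,B)$ is annihilated
by a power of~$t$. The map in question commutes with multiplication by
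$t$, and its target~\eqref{Koszul-eqn} has no $t$-torsion.
\end{proof}

Put $G_0=(M_+\oplus M_-)\rtimes Q$ and
$\widetilde G_0=(M_+\times M_-\times M)\rtimes Q$, where triples are
multiplied by the rule
$$
 (a,b,m)(a',b',m')=(a+a',\ b+b',\ m+m'+a\ot b').
$$
Then $\widetilde G_0$ is an extension of $G_0$ by~$M$. Its class
$\varepsilon\in H^2_c(G_0,M)$ is represented by the cocycle
$((a,b)q,\,(a',b')q')\mapsto a\ot qb'$. Let
$$
 \theta\in H^3_c(G_0,k)
$$
be the image of $\varepsilon$ under the connecting homomorphism of
$0\to k\to M'\to M\to0$. The cocycle above takes values in~$B$. By
Lemma~\ref{extension-lemma}(b), it lifts to an abstract cocycle with
values in~$M'$. Therefore
\begin{equation} \label{theta-dies}
 \varphi^3(\theta)=0.
\end{equation}

Let $\sF$ be the free pro-$p$ group on $x_1,\dots,x_4$. Define
$\tilde\pi\colon\sF\to\widetilde G_0$ by sending the generators to $u$,
$v$, $(1,0,0)$, and $(0,1,0)$, respectively. The induced map
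$\pi\colon\sF\to G_0$ is surjective, since $M_+$ and $M_-$ are
generated by $1$ over $k[[Q]]$.

\begin{lem} \label{identity-lemma}
There are elements $r_1,\dots,r_4\in\ker\pi$ such that
$\tilde\pi(r_1)=m_1$, \ $\tilde\pi(r_2)=m_2$, and
\begin{equation} \label{identity-eqn}
 \prod\nolimits_{i=1}^4r_ix_ir_i^{-1}=x_1x_2x_3x_4 .
\end{equation}
\end{lem}

\begin{proof}
Let $\widetilde R\subset R\subset S$ be the kernels of the maps from
$\sF$ to $\widetilde G_0$, $G_0$, and~$Q$. Put $R_1=R_2=\widetilde R$ and
$R_3=R_4=R$. Let $K$ be the closed normal subgroup generated by all
$[e,x_i]$ with $e\in R_i$. The images of $x_3$ and $x_4$ centralize $M$,
so
$$
 [\widetilde R,\sF]\subset K\subset\widetilde R.
$$
The group $R/K$ is centralized by $x_3$, by $x_4$, and by
$[x_1,x_2]\in\widetilde R$. These three elements generate $S$ as a closed
normal subgroup. Thus $R/K$ is central in $S/K$; in particular, it is a
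$Q$-module.

Taking commutators of liftings from $S/R=M_+\oplus M_-$ gives a
continuous, biadditive, $Q$-equivariant map $M_+\times M_-\to R/K$. It
induces a $Q$-homomorphism $\sigma\colon M\to R/K$, which is a section of
the map $R/K\to M$ defined by~$\tilde\pi$. Start with elements $r_1$,
$r_2\in R$ representing $\sigma(m_1)$, $\sigma(m_2)$, and with
$r_3=r_4=1$. The error
$$
 \delta=\Bigl(\prod\nolimits_ir_ix_ir_i^{-1}\Bigr)(x_1x_2x_3x_4)^{-1}
$$
then equals $[r_1,x_1]\cdot x_1[r_2,x_2]x_1^{-1}$. Its class in $R/K$ is
$\sigma(\xi_1m_1+\xi_2m_2)=0$, so $\delta\in K$.

Put $K_0=K$ and $K_{j+1}=[K_j,\sF]$, and suppose that $\delta\in K_j$.
Replace $r_i$ by $r_ie_i$, where $e_i\in R_i$ if $j=0$, and
$e_i\in K_{j-1}$ if $j>0$. The commutators $[e_i,x_i]$ belong to $K_j$ and
are central modulo $K_{j+1}$. So, modulo $K_{j+1}$, the error is
multiplied by $\prod_i[e_i,x_i]$. The four maps $e_i\mapsto[e_i,x_i]$ are
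continuous homomorphisms into $K_j/K_{j+1}$, and their compact images
generate this group. We can therefore achieve $\delta\in K_{j+1}$.

Since $\bigcap_jK_j=1$, the successive corrections converge to a solution
of~\eqref{identity-eqn}. All corrections of $r_1$ and $r_2$ lie
in~$\widetilde R$, so their images under $\tilde\pi$ are unchanged.
\end{proof}

The passage from~\eqref{identity-eqn} to a surface automorphism in the
next proof is a pro-$p$ version of the embedding of pure braids into
mapping class groups due to Oda and Levine; see~\cite{Lev}.

\begin{proof}[Proof of Theorem~\ref{noninjective-thm}]
Let $\Pi$ be the pro-$p$ group with generators $x_i$, $y_i$
($1\le i\le4$) and the single relator
$$
 w=\Bigl(\prod\nolimits_iy_ix_iy_i^{-1}\Bigr)(x_1x_2x_3x_4)^{-1}.
$$
This is a presentation of the pro-$p$ surface group of genus four, which
is a Poincar\'e duality group of dimension two. Consider the endomorphism
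$$
 \alpha(x_i)=r_ix_ir_i^{-1},\qquad \alpha(y_i)=y_ir_i^{-1}
$$
of the free pro-$p$ group on these generators. It is unipotent on the
Frattini quotient. Hence it is an automorphism whose powers extend to a
continuous action of~$\Z_p$. It fixes every $y_ix_iy_i^{-1}$, and it
fixes $x_1x_2x_3x_4$ by~\eqref{identity-eqn}. So it fixes~$w$.

Put $G=\Pi\rtimes\Z_p$, with the generator $\tau$ of $\Z_p$ acting
by~$\alpha$. As an extension of Poincar\'e duality pro-$p$ groups of
dimensions two and one, $G$ is such a group of dimension
three~\cite[Section~III.7]{NSW}. The rules
$$
 \rho(x_i)=\pi(x_i),\qquad\rho(y_i)=\rho(\tau)=1
$$
define a continuous homomorphism $\rho\colon G\to G_0$. The space
$H^3_c(G,k)$ is one-dimensional. In view of~\eqref{theta-dies}, it
remains to show that $\rho^*\theta\ne0$.

Suppose that $\rho^*\theta=0$. Then $\rho^*\varepsilon$ lifts to
$H^2_c(G,M')$. So there are a pro-$p$ extension $E$ of $G$ by $M'$ and a
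continuous homomorphism $\lambda\colon E\to\widetilde G_0$ which covers
$\rho$ and restricts to the given map $M'\to M$. Two elements of $E$ with
the same images in $G$ and in $\widetilde G_0$ are congruent modulo the
central subgroup $k\subset M'$.

Choose liftings $\hat x_i$, $\hat y_i$, $\hat\tau\in E$ of the generators
with $\lambda(\hat x_i)=\tilde\pi(x_i)$ and
$\lambda(\hat y_i)=\lambda(\hat\tau)=1$. Let $\hat r_i$ be the image of
$r_i$ under the homomorphism $\sF\to E$ taking $x_j$ to~$\hat x_j$.
Choose $\mu_i\in M'$ lifting $\tilde\pi(r_i)\in M$, and put
$s_i=\mu_i^{-1}\hat r_i$. Then $\lambda(s_i)=1$, whence
$$
 \hat\tau\hat x_i\hat\tau^{-1}\equiv s_i\hat x_is_i^{-1},\qquad
 \hat\tau\hat y_i\hat\tau^{-1}\equiv\hat y_is_i^{-1}\pmod k.
$$
The element $\hat w=w(\hat x,\hat y)$ has trivial images in $G$ and
$\widetilde G_0$, so it is central. Every letter has exponent sum zero in
$w$, so the central factors in these congruences cancel upon
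substitution. We obtain
$$
 \hat w=\hat\tau\hat w\hat\tau^{-1}=
 \Bigl(\prod\nolimits_i\hat y_i\hat x_i\hat y_i^{-1}\Bigr)
 \Bigl(\prod\nolimits_is_i\hat x_is_i^{-1}\Bigr)^{-1}.
$$
Thus $\prod_is_i\hat x_is_i^{-1}=\prod_i\hat x_i$. Putting
$z_i=\hat r_i\hat x_i\hat r_i^{-1}$ and using~\eqref{identity-eqn}, we
rewrite this as
$$
 \prod\nolimits_i\mu_i^{-1}z_i\mu_i=\prod\nolimits_iz_i.
$$
The elements $z_1,\dots,z_4$ act on $M'$ as $u$, $v$, $1$,~$1$. In
additive notation, the last equation therefore says that
$(u-1)\mu_1+u(v-1)\mu_2=0$. This contradicts
Lemma~\ref{extension-lemma}(a).
\end{proof}

\section{Countable Generation Implies Smooth Ext Isomorphism}

We now apply Theorem~\ref{efface-thm} over the whole Iwasawa algebra.
Let $K$ be a pro-$p$ group which is a $p$-adic Lie group, put
$\Lambda=\Lambda(K)$, and let $C$ be the module of locally constant
functions $K\to k$. It is a countable discrete $\Lambda$-module.

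\begin{lem} \label{cogenerator-lemma}
The module $C$ is an injective cogenerator of the category of all left
$\Lambda$-modules. Consequently, $H^i(K,C)=\Hom_\Lambda(T_i(K),C)$.
\end{lem}

\begin{proof}
On finitely generated modules over the compact Noetherian ring
$\Lambda$, the functor $\Hom_\Lambda({-},C)$ is Pontryagin duality, which
is exact. So $C$ is injective by Baer's criterion. It contains the only
simple module $k$, so it is a cogenerator. For the last assertion, apply
$\Hom_\Lambda({-},C)$ to $\Lambda\ot_{k[K]}B_\bullet(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth-thm}]
Recall that $T_i(G)=T_i(K)$. The implication
(iii)\,$\Longrightarrow$\,(iv) is trivial.

(iv)\,$\Longrightarrow$\,(iii): let $1\le i\le n$ and
$X_\bullet=\Lambda\ot_{k[K]}B_\bullet(K)$. By injectivity, every
homomorphism $T_i(K)\to C$ is induced by a cocycle $f\colon X_i\to C$.
Choose $U$ as in Theorem~\ref{efface-thm}. The isomorphism
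$T_i(U)\to T_i(K)$ factors through the homology of
$\Lambda\ot_{k[U]}B_\bullet(U)$, so our homomorphism is zero. Since $C$ is
a cogenerator, $T_i(K)=0$.

(iii)\,$\Longrightarrow$\,(ii): every smooth $k[K]$-module $M$ is a
$\Lambda$-module. The spectral sequence
$$
 \Ext^a_\Lambda(T_b(K),M)\Longrightarrow H^{a+b}(K,M)
$$
shows that $\Ext^i_\Lambda(k,M)\to H^i(K,M)$ is bijective for $i\le n$.
As $\Lambda$ is Noetherian, all the spaces $H^i_c(K,k)$ are
finite-dimensional. By the theorem of Positselski quoted in the
introduction, $H^i_c(K,M)\to\Ext^i_\Lambda(k,M)$ is bijective as well.

(ii)\,$\Longrightarrow$\,(iii): take $M=C$, for which $H^i_c(K,C)=0$ when
$i>0$, and use Lemma~\ref{cogenerator-lemma}.

(i)\,$\Longrightarrow$\,(ii): taking $L=k[G/K]$ gives (ii) for the
restrictions of smooth $k[G]$-modules. Every smooth $k[K]$-module $M$ is
a direct summand of the restriction of $k[G]\ot_{k[K]}M$.

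(ii)\,$\Longrightarrow$\,(i): by dimension shifting
\cite[Lemma~A.5]{Pos}, it suffices to show that
$\Ext^i_{k[G]}(L,J)=0$ for $1\le i\le n$, where $L$ is smooth and $J$ is
injective among smooth modules. The restriction of $J$ to $K$ is again
injective among smooth modules, because restriction has an exact left
adjoint. So (ii) gives $H^i(K,J)=0$ for $1\le i\le n$.

The socle filtration of $L$ over $K$ is exhaustive, and its quotients are
direct sums of copies of~$k$. By the Eklof lemma, vanishing of
$\Ext^i({-},J)$ passes from these quotients to~$L$, just as in the proof
of \cite[Theorem~5.1]{Pos}. Hence the module $I=k[G]\ot_{k[K]}L$
satisfies
$$
 \Ext^i_{k[G]}(I,J)=\Ext^i_{k[K]}(L,J)=0,\qquad 1\le i\le n.
$$
Consider the exact sequence of smooth modules $0\to L'\to I\to L\to0$.
The map $\Hom_G(I,J)\to\Hom_G(L',J)$ is surjective, so
$\Ext^1_{k[G]}(L,J)=0$. For $2\le i\le n$, the group
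$\Ext^i_{k[G]}(L,J)$ is a quotient of $\Ext^{i-1}_{k[G]}(L',J)$, and
induction on $i$ applies.
\end{proof}

\section{General Linear and Split Reductive Groups} \label{GL-secn}

Fix a finite extension $F$ of $\mathbb Q_p$. The proof of
Theorem~\ref{GL-thm} takes one input from algebraic $K$-theory.

\begin{lem} \label{K-lemma}
The space $H_i(\GL_m(F),k)$ is finite-dimensional for $i\le m$.
\end{lem}

\begin{proof}
By Suslin's stability theorem for infinite fields~\cite{Sus1}, the map
$H_i(\GL_m(F),\Z)\to H_i(\GL(F),\Z)$ is bijective for $i\le m$. The same
then holds with coefficients in~$k$. The groups $K_j(F;\Z/p)$ are finite
for all~$j$; see~\cite[Section~VI.7]{Wei}. Thus multiplication by $p$ has
finite kernel and cokernel on every homotopy group of the simple space
$B\GL(F)^+$. Its Postnikov tower shows that its mod~$p$ homology is
finite-dimensional in each degree.
\end{proof}

\begin{lem} \label{trivial-action-lemma}
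Let $G=\GL_m(F)$ with $m\ge2$, and let $P\subset G$ be the stabilizer of
a line. Then $G$ acts trivially on the image of $T_i(P)\to T_i(G)$.
\end{lem}

\begin{proof}
Let $P^-$ be an opposite parabolic subgroup, and put
$L=P\cap P^-=\GL_1(F)\times\GL_{m-1}(F)$. Apply Lemma~\ref{T-lemma}(b) to
the unipotent radicals of $P$ and~$P^-$. It shows that the maps from
$T_i(L)$ to $T_i(P)$ and to $T_i(P^-)$ are isomorphisms. So these three
modules have the same image in $T_i(G)$. By the same lemma, the elements
of this image are fixed by both unipotent radicals and by the factor
$\GL_1(F)$ of~$L$. These subgroups generate~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL-thm}]
Part~(a): we prove by induction on $i\ge1$, for all $m$ at once, that
$T_i(\GL_m(F))=0$ when $2i\le m+3$. For $m\le1$ the vanishing holds in
all positive degrees by Lemma~\ref{T-lemma}(b). So let $m\ge2$ and
$G=\GL_m(F)$. Then $i\le m$.

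Let $Y_a$ be the set of $(a+1)$-tuples of lines in $F^m$ in which any $m$
or fewer lines are independent. Since $F$ is infinite, finitely many such
tuples can always be extended by a common line. So $k[Y_\bullet]$ is a
resolution of $k$, and there is a spectral sequence of left
$\Lambda(G)$-modules
$$
 E^1_{a,b}=\Tor_b^{k[G]}(\Lambda(G),k[Y_a])\Longrightarrow T_{a+b}(G).
$$
For $a\le m$, the group $G$ acts transitively on $Y_a$. Denoting a
stabilizer by $P_a$, we have
$E^1_{a,b}=\Lambda(G)\ot_{\Lambda(P_a)}T_b(P_a)$ by
Lemma~\ref{T-lemma}(a). For $a<m$, the group $P_a$ has a closed solvable
normal subgroup with quotient $\GL_{m-a-1}(F)$.

Consider the terms of total degree~$i$. The module $E^1_{i,0}$ is cyclic.
For $1\le a\le i-1$ we have
$$
 2(i-a)\le m+3-2a\le(m-a-1)+3,
$$
so $E^1_{a,i-a}=0$ by induction and Lemma~\ref{T-lemma}(b). Let
$T'\subset T=T_i(G)$ be the image of $E^1_{0,i}$. Then $T/T'$ is
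countably generated by Lemma~\ref{countable-lemma}. By
Lemma~\ref{trivial-action-lemma}, the ring $\Lambda(G)$ acts on $T'$
through the augmentation.

Since $T_b(G)=0$ for $0<b<i$, the spectral sequence
$\Tor_a^{\Lambda(G)}(k,T_b(G))\Longrightarrow H_{a+b}(G,k)$ gives an
exact sequence
$$
 \Tor_{i+1}^{\Lambda(G)}(k,k)\rarrow k\ot_{\Lambda(G)}T\rarrow H_i(G,k).
$$
By Lemmas~\ref{countable-lemma} and~\ref{K-lemma}, its middle term is
countable. The exact sequence
$$
 \Tor_1^{\Lambda(G)}(k,T/T')\rarrow T'\rarrow k\ot_{\Lambda(G)}T
$$
now shows that $T'$ is countable. Thus $T$ is countably generated, and
Theorem~\ref{smooth-thm}\,(iv)\,$\Rightarrow$\,(iii) gives $T=0$.

Part~(b): let $N\subset G$ be the normalizer of a split maximal torus,
and let $P_\alpha$ be the standard parabolic subgroups of semisimple rank
one. By a theorem of Tits, $G$ is the sum of $N$ and the $P_\alpha$
amalgamated along their intersections~\cite[Section~II.1.7]{Tre}.
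Equivalently, the nerve $Y$ of the covering of $G$ by the cosets of these
subgroups is connected and simply connected~\cite[Theorem~2.4]{AH}.
Hence, for $i\le2$, the module $T_i(G)$ is a quotient of the equivariant
homology $H_i^G(Y,\Lambda(G))$.

There are finitely many orbits of simplices in $Y$, and the stabilizers
are conjugates of intersections of our subgroups. Each stabilizer either
has a solvable Lie algebra or is a conjugate of some~$P_\alpha$. In the
latter case, its quotient by a closed solvable normal subgroup is open in
$\mathrm{PGL}_2(F)$. By Lemma~\ref{T-lemma}(b) and part~(a) for $m=2$, the
modules $T_1$ and $T_2$ vanish for all stabilizers. So, in the
equivariant homology spectral sequence, rows one and two vanish, while
row zero consists of finitely generated modules. It follows that
$T_1(G)$ and $T_2(G)$ are countably generated.
\end{proof}

\appendix
\section*{Appendix. Borel Sections and Generic Characters}
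\setcounter{section}{1}
\setcounter{thm}{0}

Two facts used above involve no homological algebra. The first one is
standard.

\begin{lem} \label{section-lemma}
A continuous map from a $\sigma$-compact metrizable space to a metrizable
space has a Borel section over its image.
\end{lem}

\begin{proof}
A nonempty compact metrizable space is a continuous image of the Cantor
set in $[0,1]$. For a map defined on the Cantor set, the least preimage
of a point is a lower semicontinuous function on the image. This settles
the compact case. In general, write the source as a union of a sequence
of compact sets, and at each point use the first of them whose image
contains that point.
\end{proof}

\begin{lem} \label{character-lemma}
Let $Q\simeq\Z_p^2$ have generators $u$ and~$v$. For Haar almost every
$z\in k[[t]]$, the continuous character with $\chi_z(u)=1+t$ and
$\chi_z(v)=1+tz$ induces an injective map $k[Q]\to k[[t]]$.
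\end{lem}

\begin{proof}
Embed $k[Q]$ into $k[[Q]]=k[[x,y]]$, where $x=u-1$ and $y=v-1$. Then
$\chi_z(f)=f(t,tz)$. Fix integers $l$, $e\ge1$, and consider the nonzero
elements $f\in k[Q]$ which have at most $l$ terms and have order at most
$e$ as power series. It suffices to prove that the set of all $z$ such
that $f(t,tz)=0$ for one of these $f$ has measure zero.

For such an $f$, the Weierstrass preparation theorem in $k[Z][[t]]$
expresses $f(t,tZ)$ as the product of a power $t^{e'}$ with $e'\le e$, a
unit, and a monic polynomial of degree at most~$e$. Let $N=p^r>e$. If
$f(t,tz)\equiv0\pmod{t^N}$, then $z-\zeta$ has valuation at least
$N/e-1$ for one of the roots $\zeta$ of that polynomial in an algebraic
closure of $k((t))$. So the solutions of this congruence form a set of
measure at most $e\,p^{1-N/e}$.

The congruence depends only on the image of $f$ in $k[Q/Q^N]$, and there
are at most $(pN^2)^l$ such images. Thus the set in question has outer
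measure at most $(pN^2)^l\,e\,p^{1-N/e}$. This bound tends to zero as
$r\to\infty$.
\end{proof}

\end{document}
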